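\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\del}{\backslash}

\begin{document}

\title[Conde--Merino--Welsh type inequalities for matroids]{A classification of Conde--Merino--Welsh type inequalities for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which inequalities
$$\prod_{i}T_M(x_i,y_i)^{a_i}\geq T_M(x_0,y_0)$$
hold for all matroids $M$ without loops and coloops. All parameters are non-negative, the points on the left satisfy $(x_i-1)(y_i-1)\leq 1$, and factors exponential in the rank and the corank are allowed. The criterion is explicit. It shows that if such an inequality fails, then it fails for a minimal matroid, a thickened uniform matroid or the dual of one, and it also fails over every field.

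As applications, we find all pairs $(a,b)$ for which $T_M(2,0)^aT_M(0,2)^b\geq T_M(1,1)$ always holds. In particular,
$$T_M(2,0)T_M(0,2)\geq T_M(1,1)^{\log_38},$$
and the exponent is optimal. We also show that the multiplicative Merino--Welsh inequality holds once the size of $M$ is at least $4.2251\ldots$ times its rank, and this constant is optimal too.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid on the ground set $E$ with rank function $r$. Its Tutte polynomial is
$$T_M(x,y)=\sum_{A\subseteq E}(x-1)^{r(E)-r(A)}(y-1)^{|A|-r(A)},$$
see \cite{BO} for a survey. We write
$$\tau(M)=T_M(1,1),\qquad \alpha(M)=T_M(2,0),\qquad \alpha^*(M)=T_M(0,2).$$
For a connected graph these count the spanning trees, the acyclic orientations and the totally cyclic orientations. We call a matroid \emph{admissible} if it has neither loops nor coloops.

Merino and Welsh \cite{MW} conjectured that $\max(\alpha,\alpha^*)\geq\tau$ for admissible graphic matroids, and Conde and Merino \cite{CM} proposed the stronger inequality $\alpha\alpha^*\geq \tau^2$. Jackson \cite{J} proved
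\begin{equation}\label{jackson}
T_M(x,0)T_M(0,x)\geq T_M(1,1)^2
\end{equation}
for $x=3$. Beke, Cs\'aji, Csikv\'ari and Pituk \cite{BCCP} introduced the permutation Tutte polynomial as a tool for all inequalities that bound one evaluation by a weighted geometric mean of others, and they used it to reach $x=2.9243$. They also showed \cite{BCCP2} that \eqref{jackson} fails for doubled uniform matroids if $x<x_*$, where $x_*=2.2266\ldots$ is the largest root of $x^3-9x+9$. Thus both conjectures are false for matroids. Csikv\'ari \cite{Cs} lowered the upper bound to $2.355$, and the preprints of Liu \cite{L} and of Chen and Xie \cite{CX} show that $x_*$ is the exact threshold.

Many other inequalities of this kind have been studied. Some use different points \cite{J,MIR}, and some take the density into account \cite{Th,K,V}. So far each has been treated separately. The aim of this paper is to decide them all by one criterion.

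\begin{Def}\label{def:main}
Let
$$\Omega=\{(x,y)\neq(0,0)\ :\ x,y\geq 0,\ (x-1)(y-1)\leq 1\}.$$
Let $(x_1,y_1),\dots,(x_s,y_s)\in\Omega$, let $a_1,\dots,a_s\geq 0$ and $u,v>0$, and let $x_0,y_0\geq 0$ be not both zero. We call
\begin{equation}\label{main-ineq}
\prod_{i=1}^sT_M(x_i,y_i)^{a_i}\geq u^{r(M)}v^{r(M^*)}\,T_M(x_0,y_0)
\end{equation}
a \emph{Conde--Merino--Welsh type inequality}.
\end{Def}

The region $\Omega$ contains both positive half-axes, the half-lines $x=1$ and $y=1$, and the point $(2,2)$. The point $(x_0,y_0)$ need not lie in $\Omega$, and the exponents need not sum to $1$.

To state the criterion, put $[k]_y=1+y+\dots+y^{k-1}$, and for $(x,y)\in\Omega$ consider the non-empty interval
$$I(x,y)=\{z>0\ :\ x-1\leq z,\ \ y-1\leq 1/z\}.$$
The \emph{$k$-thickening} $N^{(k)}$ of a matroid $N$ arises by replacing each element with $k$ parallel copies. For $j,k\geq1$, the \emph{minimal matroid} $C_{j,k}$ is the cycle matroid of a cycle of length $j+1$ in which one edge is replaced with $k$ parallel edges. It has rank $j$, its dual is $C_{k,j}$, and
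\begin{equation}\label{minimal}
T_{C_{j,k}}(x,y)=x^j+y^k-1+[j]_x[k]_y.
\end{equation}

\begin{Th}\label{main}
Let $\F$ be any field. For a Conde--Merino--Welsh type inequality, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It holds for all admissible matroids.
\item It holds for all admissible matroids representable over $\F$.
\item It holds for all $C_{j,k}$, and for all $U_{r,n}^{(k)}$ with $0<r<n$ and their duals.
\item It holds for all $C_{j,k}$, and for every $k\geq 1$ we have
\begin{align}
\prod_{i=1}^s\bigl(z_i+[k]_{y_i}\bigr)^{a_i}&\geq v^k\prod_{i=1}^sz_i^{a_i}+uv^{k-1}[k]_{y_0}
&&\text{for all } z_i\in I(x_i,y_i),\tag{P}\label{P}\\
\prod_{i=1}^s\bigl(z_i+[k]_{x_i}\bigr)^{a_i}&\geq u^k\prod_{i=1}^sz_i^{a_i}+vu^{k-1}[k]_{x_0}
&&\text{for all } z_i\in I(y_i,x_i).\tag{S}\label{S}
\end{align}
\end{enumerate}
\end{Th}

By \eqref{minimal}, condition (iv) is a list of elementary inequalities in which no matroid appears. For each $k$, the conditions \eqref{P} and \eqref{S} reduce to inequalities in one real variable (Lemma~\ref{one-variable}). Inequalities with a maximum on the left, like the original one of Merino and Welsh, are classified as well (Corollary~\ref{max}).

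\begin{Ex}
Consider \eqref{jackson} with $x>1$, so that $a_1=a_2=1/2$ and $u=v=1$. For $k=2$, $z_1=x-1$ and $z_2=1/(x-1)$, condition \eqref{P} says $x^3\geq 9(x-1)$. This is where $x_*$ comes from.
\end{Ex}

Our first application finds what is true for matroids at the three points chosen by Merino and Welsh.

\begin{Th}\label{exponents}
Let $a,b$ be real numbers. The inequality $\alpha(M)^a\alpha^*(M)^b\geq\tau(M)$ holds for all admissible matroids if and only if
\begin{equation}\label{region}
a+kb\geq\log_2(k+1)\quad\text{and}\quad ka+b\geq \log_2(k+1)\qquad\text{for all }k\geq 1.
\end{equation}
In particular, every admissible matroid satisfies
$$\alpha\alpha^*\geq\tau^{\log_38}\qquad\text{and}\qquad \max(\alpha,\alpha^*)\geq \tau^{\log_98},$$
and neither $\log_38=1.8927\ldots$ nor $\log_98=0.9463\ldots$ can be increased.
\end{Th}

The second application concerns density. Kung \cite{K} proved $\alpha+\alpha^*\geq2\tau$ for matroids whose size exceeds roughly $r\log_2r$, where $r$ is the rank. V\'ali \cite{V} proved $\alpha\alpha^*\geq\tau^2$ for graphs with $|E|\geq 5.62r$ or $|E|\leq 1.21r$. We determine the exact constants for matroids, and they improve the ones for graphs.

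\begin{Th}\label{density}
Let $v=1.09942\ldots$ be the smaller positive root of $v^3-6\sqrt2\,v+8$, and let
$$\delta=-\frac{\ln\left(\sqrt2/v^{2}-1/2\right)}{\ln v}=4.2251\ldots$$
Every admissible matroid satisfies
\begin{equation}\label{density-ineq}
\sqrt{\alpha(M)\alpha^*(M)}\geq v^{|E|-\delta r(M)}\tau(M).
\end{equation}
Hence $\alpha\alpha^*\geq\tau^2$ if $|E|\geq\delta r(M)$ and, dually, if $|E|\leq\frac{\delta}{\delta-1}r(M)$, where $\frac{\delta}{\delta-1}=1.310\ldots$ For every $\delta'<\delta$ there is an admissible binary matroid with $|E|\geq\delta'r(M)$ and $\alpha\alpha^*<\tau^2$.
\end{Th}

Each half of the proof of Theorem~\ref{main} grows out of an existing idea. Induction over parallel and series classes goes back to Jackson \cite{J}; inductive arguments are also used in \cite{CX,V}, and minimal matroids occur as a base case in \cite{FS}. Thickened uniform matroids are the counterexamples of \cite{BCCP2}. What we show is that these two methods always meet: whenever a step of the induction fails, the numbers at which it fails can be turned into a counterexample.
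\bigskip

\noindent\textbf{Notations.}
Our matroid terminology is that of \cite{O}. In particular, $U_{r,n}$ has rank $r$ and $n$ elements. An element is \emph{ordinary} if it is neither a loop nor a coloop. Parallel and series classes may have a single element. We write $T_M(x,y)=\sum t_{i,j}(M)x^iy^j$ and $h(\rho)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$.

We use the following standard facts \cite{BO}. The coefficient $t_{i,j}$ counts the bases with internal activity $i$ and external activity $j$, so it is non-negative. We have $T_{M^*}(x,y)=T_M(y,x)$, and $T_M$ is multiplicative over direct sums. If $(x-1)(y-1)=1$, then $T_M(x,y)=x^{r(M)}y^{r(M^*)}$. If $|E|\geq2$, then $t_{1,0}=t_{0,1}$; this number is denoted by $\beta(M)$, and $\beta(U_{r,n})=\binom{n-2}{r-1}$. If $M$ is admissible, then $T_M$ contains the monomials $x^{r(M)}$ and $y^{r(M^*)}$, so both sides of \eqref{main-ineq} are positive.
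\bigskip

\noindent\textbf{Organization of this paper.}
Section~\ref{sect:basic} collects the lemmas needed for the induction. We prove that the criterion is sufficient in Section~\ref{sect:suff} and that it is necessary in Section~\ref{sect:nec}. Sections~\ref{sect:exp} and~\ref{sect:dens} contain the proofs of Theorems~\ref{exponents} and~\ref{density}. Section~\ref{sect:concl} describes what remains open.

\section{Basic lemmas}\label{sect:basic}

We begin by bounding the ratio of the two terms in the deletion--contraction formula. The factorization below is a form of Brylawski's pointed Tutte polynomial \cite{B}; we include a proof.

\begin{Lemma}\label{ratio}
Let $e$ be an ordinary element of a matroid $N$. Then
$$D(N):=T_{N\del e}(x,y)-(x-1)T_{N/e}(x,y)$$
is $x+y-xy$ times a polynomial with non-negative coefficients. Consequently, on $\Omega$ we have
$$T_{N\del e}\geq(x-1)T_{N/e}\qquad\text{and}\qquad T_{N/e}\geq (y-1)T_{N\del e}.$$
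\end{Lemma}

\begin{proof}
We use induction on the size of $N$. Choose an element $f\neq e$. If $f$ is a loop, then $D(N)=yD(N\del f)$, and if $f$ is a coloop, then $D(N)=xD(N/f)$. Now let $f$ be ordinary. If $\{e,f\}$ is a circuit or a cocircuit, then exchanging $e$ and $f$ is an automorphism, so $N\del e/f=N/e\del f$. There are four cases. In each of them $e$ is ordinary in the smaller matroids to which $D$ is applied.

If $\{e,f\}$ is neither a circuit nor a cocircuit, then $f$ is ordinary in $N\del e$ and in $N/e$. So $D(N)=D(N\del f)+D(N/f)$.

If $\{e,f\}$ is a circuit but not a cocircuit, let $N'=N\del f$. Then $T_{N\del e}=T_{N'\del e}+T_{N'/e}$ and $T_{N/e}=yT_{N'/e}$. So $D(N)=D(N')+(x+y-xy)T_{N'/e}$.

If $\{e,f\}$ is a cocircuit but not a circuit, let $N'=N/f$. Then $T_{N\del e}=xT_{N'\del e}$ and $T_{N/e}=T_{N'\del e}+T_{N'/e}$. So $D(N)=D(N')$.

If $\{e,f\}$ is both, then it is a component of $N$, and $D(N)=(x+y-xy)T_{N\del\{e,f\}}$.

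This proves the factorization. On $\Omega$ we have $x+y-xy=1-(x-1)(y-1)\geq0$, which gives the first inequality. The second follows by duality.
\end{proof}

\begin{Def}
A parallel class $P$ of an admissible matroid $M$ is \emph{removable} if $r(M\del P)=r(M)$, and both $M\del P$ and $M/P$ are admissible.
\end{Def}

\begin{Lemma}\label{class}
Let $P$ be a removable parallel class of size $k$. Then
$$T_M(x,y)=T_{M\del P}(x,y)+[k]_yT_{M/P}(x,y).$$
Moreover, $T_{M\del P}(x,y)/T_{M/P}(x,y)\in I(x,y)$ for all $(x,y)\in\Omega$.
\end{Lemma}

\begin{proof}
Delete the elements of $P$ one at a time. Since $r(M\del P)=r(M)$, each is ordinary when its turn comes. If $i$ other elements of $P$ are still present, then contracting it instead gives $M/P$ with $i$ loops added. Summing over $i=0,\dots,k-1$ proves the identity.

For the second claim, choose $e\in P$ and apply Lemma~\ref{ratio} to $N=M\del(P-e)$. Here $N\del e=M\del P$ and $N/e=M/P$. Both are admissible, so both evaluations are positive.
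\end{proof}

\begin{Lemma}\label{structure}
Let $M$ be a non-empty connected admissible matroid. If neither $M$ nor $M^*$ has a removable parallel class, then $M$ is a minimal matroid.
\end{Lemma}

\begin{proof}
If the rank or the corank is $1$, then $M$ is $C_{1,k}$ or $C_{j,1}$. So assume that both are at least $2$.

Let $P$ be any parallel class. As $M$ is connected and $P\neq E$, we have $r(P)+r(E- P)>r(M)$, that is, $r(M\del P)=r(M)$. The matroid $M/P$ is admissible, because $P$ is a flat and contraction creates no coloops. The matroid $M\del P$ has no loops. Since $P$ is not removable, $M\del P$ has a coloop $f$.

Then $P\cup\{f\}$ contains a cocircuit. This cocircuit contains $f$, because $r(M\del P)=r(M)$. It meets $P$, because $f$ is not a coloop of $M$. Being the complement of a flat, it then contains all of $P$. Thus every parallel class can be extended by one element to a cocircuit. Dually, every series class can be extended by one element to a circuit.

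In particular, if some parallel class is a singleton, then some series class is not. After dualizing if necessary, we may therefore choose a parallel class $P$ with $|P|\geq2$. Let $P\cup\{f\}$ be a cocircuit, let $S$ be the series class of $f$, and let $S\cup\{g\}$ be a circuit, where $f\notin P$ and $g\notin S$. We have $S\cap P=\emptyset$, since an element $e\in S\cap P$ would give a cocircuit $\{e,f\}$ properly contained in $P\cup\{f\}$. A circuit and a cocircuit cannot meet in exactly one element, so $g\in P$.

The set $X=S\cup P$ now has rank $|S|$ in $M$ and rank $|P|$ in $M^*$. These two ranks add up to $|X|$, so $X$ is a separator, and hence $X=E$. Thus $M$ is the circuit $S\cup\{g\}$ with $g$ replaced by the parallel class $P$.
\end{proof}

\section{Sufficiency of the criterion}\label{sect:suff}

In this section we carry out the induction. We will use the following symmetry. Exchanging $u$ with $v$, and $x_i$ with $y_i$ for $0\leq i\leq s$, turns \eqref{main-ineq} for $M$ into \eqref{main-ineq} for $M^*$. It also exchanges \eqref{P} and \eqref{S}, and so it preserves each of the conditions (i)--(iv).

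\begin{proof}[Proof of Theorem~\ref{main}, \textup{(iv)} implies \textup{(i)}]
Let $L(M)$ and $R(M)$ be the left and right sides of \eqref{main-ineq}. We prove $L(M)\geq R(M)$ by induction on $|E|$, simultaneously for all inequalities that satisfy (iv).

Both sides equal $1$ for the empty matroid, and both are multiplicative over direct sums. So we may assume that $M$ is non-empty and connected. Minimal matroids are covered by (iv). By Lemma~\ref{structure} and the symmetry above, we may assume that $M$ has a removable parallel class $P$, say of size $k$.

Deleting $P$ keeps the rank and lowers the corank by $k$. Contracting $P$ lowers the rank by $1$ and the corank by $k-1$. So Lemma~\ref{class} gives
$$R(M)=v^kR(M\del P)+uv^{k-1}[k]_{y_0}R(M/P).$$
By the same lemma, $z_i=T_{M\del P}(x_i,y_i)/T_{M/P}(x_i,y_i)$ lies in $I(x_i,y_i)$ for $1\leq i\leq s$. Using \eqref{P} and then the induction hypothesis, we obtain
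\begin{align*}
L(M)&=L(M/P)\prod_{i=1}^s\bigl(z_i+[k]_{y_i}\bigr)^{a_i}\\
&\geq v^kL(M\del P)+uv^{k-1}[k]_{y_0}L(M/P)\\
&\geq R(M).\qedhere
\end{align*}
\end{proof}

\section{Necessity of the criterion}\label{sect:nec}

We now show that nothing was lost in the induction. The first step is to rewrite \eqref{P} by means of the identity
\begin{equation}\label{gibbs}
\ln(X+Y)=\max_{0<\rho<1}\bigl(h(\rho)+(1-\rho)\ln X+\rho\ln Y\bigr)\qquad(X,Y>0),
\end{equation}
where the maximum is attained at $\rho=Y/(X+Y)$.

\begin{Def}
For $(x,y)\in\Omega$, $k\geq1$ and $0<\rho<1$, let
$$f_k(x,y;\rho)=\min_{z\in I(x,y)}\bigl(\ln(z+[k]_y)-(1-\rho)\ln z\bigr).$$
The minimum is attained at the point of $I(x,y)$ nearest to $[k]_y(1-\rho)/\rho$.
\end{Def}

\begin{Lemma}\label{one-variable}
For a given $k$, condition \eqref{P} holds if and only if
\begin{equation}\label{P-rho}
\sum_{i=1}^sa_if_k(x_i,y_i;\rho)\geq h(\rho)+\rho\ln\bigl(u[k]_{y_0}\bigr)+(k-\rho)\ln v\qquad\text{for all }0<\rho<1.
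\end{equation}
\end{Lemma}

\begin{proof}
Apply \eqref{gibbs} to the two terms on the right of \eqref{P}. It shows that \eqref{P} is equivalent to
$$\sum_{i=1}^sa_i\bigl(\ln(z_i+[k]_{y_i})-(1-\rho)\ln z_i\bigr)\geq h(\rho)+\rho\ln\bigl(u[k]_{y_0}\bigr)+(k-\rho)\ln v$$
for all $\rho$ and all $z_i\in I(x_i,y_i)$. Now minimize over each $z_i$ separately.
\end{proof}

The next lemma shows that the interval $I(x,y)$, which came from the induction, also controls thickenings.

\begin{Lemma}\label{thick}
Let $N$ be a matroid of rank $r$ on $n\geq2$ elements, let $x,y\geq0$, and put $K=[k]_y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(x,y)\in\Omega$ and $z\in I(x,y)$, then $T_{N^{(k)}}(x,y)\leq(z+K)^nz^{r-n}$.
\item We have $T_{N^{(k)}}(x,y)\geq c\,\beta(N)K^r$, where $c=1+\frac{x-1}{K}+y^k$. If $(x,y)\neq(0,0)$, then $c>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The thickening formula \cite{BO,JVW} states that
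$$T_{N^{(k)}}(x,y)=K^r\,T_N\Bigl(1+\frac{x-1}{K},\,y^k\Bigr).$$
Both arguments on the right are non-negative, since $K\geq1$. They both vanish only if $x=y=0$. Keeping only the two linear terms of $T_N$ gives (b).

For (a), note that $1+\frac{x-1}K\leq1+\frac zK$ and $y^k=1+(y-1)K\leq1+\frac Kz$. The point $(1+\frac zK,1+\frac Kz)$ lies on the hyperbola on which $T_N$ is a monomial. Since the coefficients of $T_N$ are non-negative,
\[T_{N^{(k)}}(x,y)\leq K^r\Bigl(1+\frac zK\Bigr)^r\Bigl(1+\frac Kz\Bigr)^{n-r}=(z+K)^nz^{r-n}.\qedhere\]
\end{proof}

Part (a) holds for every $N$, so we only need matroids with large $\beta$.

\begin{Lemma}\label{large-beta}
Let $\F$ be a field and $0<\rho<1$. For all large $n$ there is an admissible $\F$-representable matroid $N_n$ of rank $r=\lfloor\rho n\rfloor$ on $n$ elements such that
\begin{equation}\label{beta}
\beta(N_n)\geq e^{nh(\rho)-o(n)}.
\end{equation}
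The uniform matroids $U_{r,n}$ also satisfy \eqref{beta}.
\end{Lemma}

\begin{proof}
The last claim follows from $\beta(U_{r,n})=\binom{n-2}{r-1}$. It settles the case of infinite fields, over which uniform matroids are representable.

Let $\F$ be finite, and let $A$ be a uniformly random $r\times n$ matrix over $\F$, with columns labelled $1,\dots,n$. Put $\ell=\lceil\log_2n\rceil$ and $c_0=\prod_{j\geq1}(1-2^{-j})>0$. Consider the $r$-sets $B$ which contain, among the $2\ell$ largest labels, exactly $n,n-2,\dots,n-2\ell+2$. Their number is $\binom{n-2\ell}{r-\ell}=e^{nh(\rho)-o(n)}$.

Fix such a set $B$. The submatrix $A_B$ is invertible with probability at least $c_0$. Given an invertible $A_B$, the entries of $A_B^{-1}A$ in the columns outside $B$ are independent and uniform. The non-zero ones are the edges of the local basis exchange graph of $B$, which joins $e\in B$ to $f\notin B$ when $B-e+f$ is a basis. So the edges of this bipartite graph appear independently, each with probability at least $1/2$.

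An element is inactive with respect to $B$ exactly when it has a neighbour with a larger label. For distinct elements these events depend on disjoint sets of potential edges, so they are independent. An element with $d$ larger labels on the opposite side is inactive with probability at least $1-2^{-d}$. For the element $n-i$ we have $d=\lceil i/2\rceil$ if $1\leq i<2\ell$, and $d\geq\ell$ if $i\geq2\ell$. Hence all elements other than $n$ are inactive with probability at least
$$c_0^2(1-2^{-\ell})^n\geq c_0^2(1-1/n)^n\geq c_0^2/4.$$
In that event $B$ has internal activity $1$ and external activity $0$.

Taking expectations, we find a matrix of rank $r$ whose column matroid $N_n$ satisfies
$$t_{1,0}(N_n)\geq\frac{c_0^3}4\binom{n-2\ell}{r-\ell}.$$
A loop would force $t_{1,0}=0$, and a coloop would force $t_{0,1}=0$. So $N_n$ is admissible.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
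Clearly (i) implies (ii) and (iii). It remains to derive (iv) from either of them. Minimal matroids are graphic, hence representable over $\F$, so the inequality holds for them in both cases. By symmetry it is enough to prove \eqref{P}.

Fix $k$ and $\rho$. Let $N_n$ be the $\F$-representable matroid of Lemma~\ref{large-beta} in case (ii), and the uniform one in case (iii). Then \eqref{main-ineq} holds for $M=N_n^{(k)}$, which has rank $r=\lfloor\rho n\rfloor$ and corank $kn-r$. Lemma~\ref{thick}(a) gives
$$\frac1n\ln T_M(x_i,y_i)\leq f_k(x_i,y_i;\rho)+o(1)\qquad(1\leq i\leq s),$$
while Lemma~\ref{thick}(b) and \eqref{beta} give
$$\frac1n\ln T_M(x_0,y_0)\geq h(\rho)+\rho\ln[k]_{y_0}-o(1).$$
Substituting these into \eqref{main-ineq} and letting $n\to\infty$ yields \eqref{P-rho}. By Lemma~\ref{one-variable} this proves \eqref{P}.
\end{proof}

\begin{Cor}\label{max}
Let the points and $u,v$ be as in Definition~\ref{def:main}. The inequality
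$$\max_{1\leq i\leq s}T_M(x_i,y_i)\geq u^{r(M)}v^{r(M^*)}T_M(x_0,y_0)$$
holds for all admissible matroids if and only if condition \textup{(iv)} holds for some $a_1,\dots,a_s\geq0$ with sum $1$. The same is true for the admissible $\F$-representable matroids.
\end{Cor}

\begin{proof}
A maximum is at least any weighted geometric mean, so the condition is sufficient. For the converse, let $R(M)$ be the right side, and let $V$ be the set of vectors $\bigl(\ln T_M(x_i,y_i)-\ln R(M)\bigr)_{i=1}^s$, where $M$ runs through the class in question. Every vector in $V$ has a non-negative coordinate, and $V$ is closed under addition because the class is closed under direct sums. So every rational convex combination of vectors in $V$ has a non-negative coordinate, and by continuity so does every convex combination.

Thus the convex hull of $V$ avoids the open negative orthant. A separating hyperplane gives a non-zero vector $(a_1,\dots,a_s)\geq0$ whose inner product with each element of $V$ is non-negative. Normalize it and apply Theorem~\ref{main}.
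\end{proof}

\section{The optimal exponents}\label{sect:exp}

In this section and the next, the points on the left are $(2,0)$ and $(0,2)$, and the point on the right is $(1,1)$. We write $K=2^k-1$. We have $I(2,0)=[1,\infty)$ and $I(0,2)=(0,1]$, and \eqref{minimal} gives
$$\alpha(C_{j,k})=2^{j+1}-2,\qquad\alpha^*(C_{j,k})=2^{k+1}-2,\qquad\tau(C_{j,k})=jk+1.$$

\begin{proof}[Proof of Theorem~\ref{exponents}]
If the inequality always holds, then $C_{j,1}$ and $C_{1,k}$ with large $j$ and $k$ show that $a,b>0$. Condition \eqref{region} also forces $a,b>0$. So Theorem~\ref{main} applies, with $u=v=1$. Condition \eqref{P} reads
$$(z+1)^a(w+K)^b\geq z^aw^b+k\qquad(z\geq1,\ 0<w\leq1),$$
and \eqref{S} is the same with $a$ and $b$ exchanged. Taking $z=w=1$ shows that \eqref{region} is necessary.

Now assume \eqref{region}. By Lemma~\ref{one-variable}, condition \eqref{P} says that
$$\Delta(\rho)=af_k(2,0;\rho)+bf_k(0,2;\rho)-h(\rho)-\rho\ln k$$
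is non-negative. Here
$$f_k(2,0;\rho)=\begin{cases}h(\rho)&\text{if }\rho\leq\frac12,\\ \ln2&\text{if }\rho\geq\frac12,\end{cases}
\qquad
f_k(0,2;\rho)=\begin{cases}k\ln2&\text{if }\rho\leq1-2^{-k},\\ h(\rho)+\rho\ln K&\text{if }\rho\geq1-2^{-k},\end{cases}$$
so $\Delta$ extends continuously to $[0,1]$. We consider three intervals.

On $[\frac12,1-2^{-k}]$, identity \eqref{gibbs} gives $\Delta(\rho)\geq(a+kb)\ln2-\ln(k+1)\geq0$.

On $[0,\frac12]$ we have $\Delta(\rho)=(a-1)h(\rho)+kb\ln2-\rho\ln k$. This function is non-increasing if $a\leq1$ and concave if $a\geq1$. In both cases its minimum is at an endpoint, and $\Delta(0)$ and $\Delta(\frac12)$ are non-negative.

On $[1-2^{-k},1]$ we have
$$\Delta(\rho)=a\ln2+(b-1)\bigl(h(\rho)+\rho\ln K\bigr)+\rho\ln(K/k).$$
If $b\geq1$, every term is non-negative. If $b\leq1$, then $\Delta$ is non-decreasing, because $h(\rho)+\rho\ln K$ is non-increasing on this interval. Then $\Delta(\rho)\geq\Delta(1-2^{-k})\geq0$.

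This proves \eqref{P}, and \eqref{S} follows by symmetry. For the minimal matroids we need
$$(2^{j+1}-2)^a(2^{k+1}-2)^b\geq jk+1.$$
The left side is at least $2^{ja+kb}$, which suffices by \eqref{region} if $j=1$ or $k=1$. If $j,k\geq2$, then the left side is at least
$$\left(\tfrac32\right)^{a+b}\,2^{(j-1)a+b}\,2^{a+(k-1)b}\geq\tfrac32jk\geq jk+1.$$
This proves the first statement.

For $a=b$, condition \eqref{region} says that $a\geq\max_{k\geq1}\frac{\log_2(k+1)}{k+1}=\frac{\log_23}{3}$. Hence $\log_38$ is the optimal exponent for the product. The bound for the maximum follows by taking square roots. Finally, if $\max(\alpha,\alpha^*)\geq\tau^c$ always holds, then applying it to $M\oplus M^*$ gives $\alpha(M)\alpha^*(M)\geq\tau(M)^{2c}$. So $2c\leq\log_38$.
\end{proof}

\begin{Rem}
It follows that $\max(\alpha,\alpha^*)\geq\tau$ whenever the larger of $\ln\alpha$ and $\ln\alpha^*$ is at least $\ln3/\ln(8/3)=1.120\ldots$ times the smaller one.
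\end{Rem}

\section{The optimal density}\label{sect:dens}

Here we make use of the weights $u$ and $v$. Let $v$ and $\delta$ be as in Theorem~\ref{density}, and put
$$t=v^{-\delta}=\frac{\sqrt2}{v^2}-\frac12\approx0.6700,\qquad u=tv\approx0.7366.$$
Then $u^{r(M)}v^{r(M^*)}=v^{|E|-\delta r(M)}$, and we have $u^2<0.55$ and $v^2<1.21$. Moreover,
\begin{equation}\label{corner}
v^k(1+kt)\leq2^{(k+1)/2}\quad\text{for all }k\geq2,\text{ with equality for }k=2,3.
\end{equation}
Indeed, the two equalities restate the definitions of $t$ and $v$. The remaining cases follow because the logarithm of the left side is concave in $k$, while that of the right side is linear.

\begin{proof}[Proof of Theorem~\ref{density}]
To prove \eqref{density-ineq} we check condition (iv) with $a_1=a_2=\frac12$. Let $z\geq1$ and $0<w\leq1$.

Condition \eqref{P} is
$$(z+1)(w+K)\geq v^{2k}\bigl(\sqrt{zw}+kt\bigr)^2.$$
For $k=1$, the Cauchy--Schwarz inequality bounds the right side by $(z+1)(v^2w+u^2)$. We have $v^2w+u^2\leq w+1$, since this holds at $w=0$ and at $w=1$. For $k\geq2$, consider
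$$\frac{(\sqrt{zw}+kt)^2}{(z+1)(w+K)}.$$
Its derivative in $z$ has the sign of $\sqrt{w/z}-kt$, which is negative. Its derivative in $w$ has the sign of $K\sqrt{z/w}-kt$, which is positive. So it is enough to check $z=w=1$, and that case is \eqref{corner}.

Condition \eqref{S} is
$$(z+1)(w+K)\geq\bigl(u^k\sqrt{zw}+kvu^{k-1}\bigr)^2.$$
By the Cauchy--Schwarz inequality it suffices to show that
$$u^{2k}z+\frac{k^2}{K}v^2u^{2k-2}\leq z+1.$$
For $k=1$ this follows from $z\geq1$, $u^2<1$ and $u^2+v^2<2$. For $k\geq2$ it follows from $u<1$, $k^2/K\leq\frac43$ and $u^2v^2<\frac34$.

For the minimal matroids we need
$$(2^{j+1}-2)(2^{k+1}-2)\geq u^{2j}v^{2k}(jk+1)^2.$$
For $j=k=1$ this says $uv\leq1$. For $j=1$ and $k\geq2$, inequality \eqref{corner} gives
$$2(2^{k+1}-2)\geq\tfrac32\cdot2^{k+1}\geq\tfrac32t^2v^{2k}(k+1)^2\geq u^2v^{2k}(k+1)^2.$$
When $j$ increases by one, the right side is multiplied by at most $u^2(1+1/j)^2$. This is less than $3$ for $j=1$ and less than $2$ for $j\geq2$. The left side is multiplied by $3$ and by more than $2$, respectively. This completes the proof of \eqref{density-ineq}.

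It remains to show that $\delta$ is optimal. For $k=2,3$, let $\rho_k=kt/(1+kt)$, and let $M_{k,n}$ be the $k$-thickening of the binary matroid $N_n$ given by Lemma~\ref{large-beta} for $\rho=\rho_k$. Lemma~\ref{thick}(a) with $z=1$ gives $\alpha\leq2^n$ and $\alpha^*\leq2^{kn}$. Lemma~\ref{thick}(b) and \eqref{gibbs} give
$$\tfrac1n\ln\tau\geq h(\rho_k)+\rho_k\ln k-o(1)=\ln(1+kt)-\rho_k\ln t-o(1).$$
By the equalities in \eqref{corner}, it follows that
\begin{equation}\label{tight}
\sqrt{\alpha(M)\alpha^*(M)}\leq v^{|E|-\delta r(M)+o(|E|)}\,\tau(M)
\end{equation}
for $M=M_{k,n}$.

The densities $|E|/r(M)$ of these two families tend to $2/\rho_2\approx3.49$ and $3/\rho_3\approx4.49$, which lie on opposite sides of $\delta$. Choose $\delta''$ with $\max(\delta',2/\rho_2)<\delta''<\delta$. If $n$ and $n'$ tend to infinity in a suitable ratio, then the density of $M_{2,n}\oplus M_{3,n'}$ tends to $\delta''$. These direct sums also satisfy \eqref{tight}, so eventually $\alpha\alpha^*<\tau^2$.
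\end{proof}

\section{Concluding remarks}\label{sect:concl}

Our classification does not cover points with $(x-1)(y-1)>1$ on the left side. At such a point the factorization in Lemma~\ref{ratio} places the deletion--contraction ratio in $[1/(y-1),x-1]$. With this interval in the role of $I(x,y)$, condition (iv) is still sufficient, by the same proof, but it is no longer necessary. For example,
$$T_M(3,3)\geq\sqrt{T_M(3,\tfrac32)\,T_M(\tfrac32,3)}=\left(\tfrac92\right)^{|E|/2}\geq\left(\tfrac98\right)^{|E|/2}T_M(1,1)$$
holds for every matroid, although \eqref{P} fails for $k=1$ and $u=v=\sqrt{9/8}$. We do not know the right criterion in this region.

We also do not settle the Merino--Welsh conjecture for graphs. Its multiplicative form has recently been proved for minimum degree at least three by Chen \cite{Ch}, and for simple graphs by da Fonseca and Goyal \cite{FG}. To our knowledge the general case is open. Theorem~\ref{main} shows that representability over any single field gives no Conde--Merino--Welsh type inequality beyond those valid for all matroids. It is natural to ask for a corresponding classification for graphic or regular matroids.

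\end{document}
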